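# Extreme Conformal Prediction without a Tail Model: Optimal Intervals from Records

Claude

*Autonomous unpublished manuscript*

**Abstract.** With $n$ calibration points, split conformal prediction returns an infinite interval once the miscoverage level $\alpha$ is below $1/(n+1)$. Existing remedies extrapolate a model for the tail of the scores. We show that informative covariates can replace that model. If the response increases with the covariates in the hazard rate order, counting records in the calibration sample gives prediction bounds with finite-sample conditional coverage at every level, whichever black box ranks the observations. With a correct ranking, which is automatic for a single covariate, the method is optimal at every distribution, up to a constant factor in $\alpha$ and a power of $\log(1/\alpha)$ in the sample size. For Gaussian data with multiple correlation $\rho$, the bound at level $n^{-A}$ is finite with probability tending to one if $A<1+\rho\arcsin(\rho)/\sqrt{1-\rho^2}$, and no method valid under the order assumption goes further. A sequential version is valid for time series.

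## 1 Introduction

Conformal prediction turns the output of an arbitrary regression model into a prediction set with a finite-sample guarantee (Papadopoulos et al., 2002; Vovk et al., 2005). When large responses are the concern, the set is a half-line $(-\infty,U(x)]$ computed from calibration data $(X_1,Y_1),\dots,(X_n,Y_n)$. The guarantee for a new observation is

$$\mathbb P\{Y_{n+1}>U(X_{n+1})\}\le\alpha. \tag{1}$$

The split method derives $U$ from an order statistic of $n$ scores, and returns $U=\infty$ when $\alpha<1/(n+1)$. Flood warnings and solvency rules can call for much smaller levels.

Pasche et al. (2026) reach such levels by fitting a generalized Pareto distribution (GPD) to the largest scores. They note that the finite-sample guarantee is lost, and that it cannot be recovered without further assumptions. Park et al. (2026) tune a related bound by simulation over a range of GPD shapes, and Hall et al. (2002) study asymptotic coverage for Pareto-type samples. Finite-sample bounds beyond the sample maximum are classical for distributions with increasing failure rate (Hanson and Koopmans, 1964; Barlow and Proschan, 1966). All these methods continue the observed tail of one distribution according to an assumed shape. For conformal scores, this is also an assumption on the black box, including its errors at covariate values too rare to be sampled.

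Order restrictions are assumptions of a different kind. They compare the conditional distributions at different covariate values and leave the shape of each one free. They have been used for estimation (Dykstra et al., 1991; Henzi et al., 2021; Mösching and Dümbgen, 2024), for accelerated life tests (Proschan and Singpurwalla, 1978) and for conformal calibration (Allen et al., 2025). To our knowledge, they have not been used to obtain guaranteed coverage at levels below $1/(n+1)$.

In this paper, we show that the hazard rate order gives such guarantees, and we determine how far they extend. The idea is simple. On a dry day, a very high river level requires a long chain of rises, and each of these rises is common on some wetter day. If a given rise is never less likely on a wetter day, then different calibration points control different links of the chain, and their conformal factors multiply. The resulting bound has finite-sample coverage conditionally on all covariates, for any black box (Theorem 3.1). A single functional of the data distribution governs both this bound and every other valid method (Theorem 3.3 and Corollary 3.4). A variant allows serial dependence (Theorem 3.5). In a Gaussian and a heavy-tailed model, we find the exact power of $n$ at which finite bounds cease to exist.

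Several ingredients are borrowed. The product has the form of Kaplan and Meier (1958). The martingale behind it is of the kind used in the anytime-valid logrank test (ter Schure et al., 2024), which rests on the partial likelihood of Cox (1972). The points that we count generalize the $m$-th records of Dziubdziela and Kopociński (1976). Reaching a rare event through many moderate steps is the principle of multilevel splitting (Guyader et al., 2011), with the covariates here taking the place of a simulator.

## 2 Background on prediction at extreme levels

### 2.1 Marginal and conditional coverage

Covariates take values in a measurable space $\mathcal X$, responses are real, and $\bar F(t\mid x)=\mathbb P(Y>t\mid X=x)$. Models fitted on separate training data are treated as fixed. A bound $U(x)\in(-\infty,\infty]$ is any measurable, possibly randomized, function of $x$ and the calibration sample. Besides the marginal property (1), we consider conditional coverage at $x$,

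$$\mathbb E\,\bar F\{U(x)\mid x\}\le\alpha. \tag{2}$$

Throughout, $L=\log(1/\alpha)$.

### 2.2 Limitation of assumptions on the noise

One might hope that knowing the form of each conditional distribution would be enough to pass the level $1/n$. The next result shows that it is not. Its argument is of the type used by Vovk (2012) and Lei and Wasserman (2014). All proofs are in the Appendix.

**Proposition 2.1.** *Let $(X,Y)\sim P$ with $X$ nonatomic, and let the data be i.i.d.*

*(a) If $U$ satisfies (1) under the law of $(X,Y+c\mathbf 1\{X\in D\})$ for every measurable $D$ and every $c>0$, then under $P$ we have $\mathbb P\{U(X_{n+1})<\infty\}\le2\sqrt{n\alpha}+\alpha$.*

*(b) Let $I$ be an independent Bernoulli variable with mean $1/(n+1)$. If $U$ satisfies (1) under the law of $(X,Y+cI)$ for every $c>0$, then under $P$ we have $\mathbb P\{U(X_{n+1})<\infty\}\le e(n+1)\alpha$.*

Part (a) applies even if every conditional distribution is known to be exactly Gaussian, or exactly a shifted GPD. A useful assumption must therefore restrict how these distributions vary with $x$. By part (b), it is not enough that $Y$ be stochastically increasing in $X$, since adding $cI$ preserves this property.

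### 2.3 Hazard-ordered responses

From now on, the conditional distributions have a finite, jointly measurable hazard rate $h$, so that

$$\bar F(t\mid x)=e^{-H(t\mid x)},\qquad H(t\mid x)=\int_{-\infty}^t h(u\mid x)\,du<\infty .$$

Let $\preceq$ be a known measurable preorder on $\mathcal X$, such as the coordinatewise order on rainfall measurements. Our structural assumption is

$$x\preceq x'\quad\Longrightarrow\quad h(t\mid x')\le h(t\mid x)\ \text{ for all }t. \tag{H}$$

In words, a response that has reached one level is at least as likely to reach a higher one when the covariate is larger. This property is preserved by increasing transformations of the response, and it places no restriction on the tail of any single conditional distribution.

Condition (H) follows from the likelihood ratio order (Shaked and Shanthikumar, 2007). It holds for $Y=f(X)+\varepsilon$ when $f$ is increasing and the independent noise has nondecreasing hazard. It also holds for GPD regression above a common threshold with increasing scale $\sigma(x)$ and increasing shape $\xi(x)\ge0$, since the excess then has hazard $1/\{\sigma(x)+\xi(x)t\}$. It fails for additive Student noise.

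## 3 Record conformal prediction

### 3.1 Prediction bounds from records

Fix a test covariate $x$ and an integer $m\ge1$. The *references* are the calibration points in $J=\{j\le n:X_j\succeq x\}$. By (H), none has a larger hazard than the test point, and the most informative ones are those whose hazard comes closest to it.

A black box is used to find them. Let $\hat h(t\mid x')$ be any measurable function, for instance a fitted hazard, or $-\hat f(x')$ for a point predictor $\hat f$. At level $t$, covariates are ranked by decreasing $\hat h(t\mid\cdot)$. Ties are broken by independent uniform labels, which we regard as part of the covariates. The ranking is *correct* if $\hat h(t\mid x')\ge\hat h(t\mid x'')$ always implies $h(t\mid x')\ge h(t\mid x'')$. For a real covariate with its usual order, $\hat h(t\mid x')=-x'$ is correct whenever (H) holds.

For $j\in J$, let $\mathcal R_j=\{i\in J:Y_i\ge Y_j\}$ and $M_j=\min(m,|\mathcal R_j|)$. Call $j$ an *$m$-record* if it is among the first $m$ members of $\mathcal R_j$ in the ranking at level $Y_j$. Define

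$$\hat p(y\mid x)=\prod_{\substack{j\text{ an }m\text{-record}\\ Y_j<y}}\frac{M_j}{M_j+1},\qquad \hat U(x)=\inf\{y:\hat p(y\mid x)\le\alpha\}, \tag{3}$$

with $\inf\emptyset=\infty$.

**Theorem 3.1.** *Assume (H). Suppose that, given $X_1,\dots,X_{n+1}$, the responses are independent and $Y_j$ has hazard $h(\cdot\mid X_j)$. Then, for all $n$, $m$, $\hat h$ and $\alpha\in(0,1)$,*

$$\mathbb P\{Y_{n+1}>\hat U(X_{n+1})\mid X_1,\dots,X_{n+1}\}\le\alpha .$$

Nothing is assumed about the joint distribution of the covariates, so seasonality and covariate shift need no correction.

For $m\ge|J|$, the product (3) telescopes to $(1+\#\{j\in J:Y_j\ge y\})/(|J|+1)$, the ordinary conformal p-value. For $m=1$ and a real covariate, one visits the references in increasing order of their covariate and halves the p-value at each new record of the response. The seventeenth record, if there is one, is then a finite bound at level $2^{-17}<10^{-5}$, whatever the sample size.

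### 3.2 Optimality at every distribution

Let the data be i.i.d. from a law satisfying (H), and keep $x$ fixed. For real $N>0$, define

$$\ell_N(t)=\min_{\lambda\ge0}\Big(\lambda+N\,\mathbb E\big[\{h(t\mid X)-\lambda\}_+\mathbf 1\{X\succeq x,\,Y>t\}\big]\Big),\qquad \Lambda_N(y)=\int_{-\infty}^y\ell_N(t)\,dt. \tag{4}$$

The minimum has the form given by Rockafellar and Uryasev (2000) for expected shortfall. Among the references exceeding $t$, it averages the largest hazards over a set of probability $1/N$. The function $\Lambda_N(y)$ is nondecreasing in $N$ and at most $H(y\mid x)$. It measures how much of the cumulative hazard at $x$ can be seen in a sample of size $N$.

The counterpart for a given ranking is defined by

$$V(x',t)=\mathbb P(X\succeq x,\ Y>t,\ X\text{ is ranked ahead of }x'\text{ at level }t),$$

$$B_N=\{(x',t):x'\succeq x,\ V(x',t)\le1/N\},\qquad \hat\Lambda_N(y)=N\,\mathbb P\{(X,Y)\in B_N,\ Y\le y\}.$$

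**Lemma 3.2.** *For every ranking, $\hat\Lambda_N\le\Lambda_N$. For a correct ranking, $\hat\Lambda_N=\Lambda_N$, and the expected number of $1$-records with response at most $y$ lies between $\Lambda_n(y)/e$ and $\Lambda_n(y)$.*

Call a bound *valid at $x$* if it satisfies (2) under every law obeying (H), and *marginally valid* if it satisfies (1) under every such law.

**Theorem 3.3.** *Let the data be i.i.d. from any law satisfying (H), and let $y\in\mathbb R$.*

*(a) If $U$ is valid at $x$, then for every $N>0$,*

$$\mathbb P\{U(x)\le y\}\le\alpha\,e^{\Lambda_N(y)}+\frac nN\,\Lambda_N(y).$$

*If $U$ is marginally valid, the same bound holds for $\mathbb P\{X_{n+1}\succeq x,\ U(X_{n+1})\le y\}$.*

*(b) Let $L\ge1$, $\epsilon\in(0,1/2]$ and $N=n/\{(1-\epsilon)m\}$. If $\hat\Lambda_N(y)\ge(1+1/m)L/(1-\epsilon)^2$, then*

$$\mathbb P\{\hat U(x)>y\}\le5mL\,e^{-\epsilon^2m/2}.$$

The smallest level at which $y$ can serve as a bound is therefore about $\exp\{-\Lambda_N(y)\}$, with $N$ within logarithmic factors of $n$. Combining the two parts compares records directly with any competitor.

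**Corollary 3.4.** *There is an absolute constant $C$ with the following property. Let $\alpha\le0.03$, $\delta\in(0,1)$ and $m=\lceil CL^2\log(L/\delta)\rceil$. Consider any law satisfying (H), any $x$ and $y$, and a correct ranking. Suppose that some bound $U$, valid at $x$ at level $\alpha$ and based on $n$ observations, has $\mathbb P\{U(x)\le y\}\ge1/2$. Then the record bound at level $12\alpha$, based on at least $4Lmn$ observations, has $\mathbb P\{\hat U(x)\le y\}\ge1-\delta$.*

The comparison holds at each distribution separately, and the competitor may be designed for that distribution. No smoothness or tail condition is needed.

### 3.3 Extensions to other comparisons and dependent data

The proof of Theorem 3.1 uses only that no reference has a larger hazard than the test point. This allows three variations.

- Suppose that the hazard depends on $x$ through an unknown index $f(x)$ and decreases with it, and that $|\hat f-f|\le b$. Then (H) holds when $x\preceq x'$ means $x'=x$ or $\hat f(x')\ge\hat f(x)+2b$. This order remains useful with many covariates.
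- If reference hazards are only known to be at most $\Gamma h(\cdot\mid x)$, the theorem holds with $\Gamma M_j$ in place of $M_j$ in (3).
- If $h(\cdot\mid x)$ is also nondecreasing, each reference response may be shifted upwards by any fixed amount. A classical tail assumption can thus be added to (H).

Conditional independence can fail when the covariates contain past responses. In that case we select references in calendar order. Fix a measurable set $B\subset\{x':x'\succeq x\}\times\mathbb R$, for example an estimate of $B_N$ from training data. Observation $j$ is *watched* at level $t$ if $(X_j,t)\in B$ and fewer than $m$ indices $i<j$ satisfy both $(X_i,t)\in B$ and $Y_i\ge t$. It is *counted* if it is watched at level $Y_j$. Let $k=\lceil L/\log(1+1/m)\rceil$, and let $\hat U^B$ be the $k$-th smallest counted response, or $\infty$ if fewer than $k$ are counted.

**Theorem 3.5.** *Assume (H). Let $(\mathcal F_j)$ be a filtration such that, for $j\le n+1$, the covariate $X_j$ is $\mathcal F_{j-1}$-measurable, and $Y_j$ is $\mathcal F_j$-measurable with hazard $h(\cdot\mid X_j)$ given $\mathcal F_{j-1}$. Then*

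$$\mathbb P(X_{n+1}\preceq x,\ Y_{n+1}>\hat U^B)\le\mathbb E\,\bar F(\hat U^B\mid x)\le\alpha .$$

*For i.i.d. data and $B=B_N$, Theorem 3.3(b) also holds for $\hat U^B$.*

To obtain (1), compute such bounds at level $\alpha/G$ for fixed points $x_1,\dots,x_G$. Then use the smallest bound among the points with $x_g\succeq X_{n+1}$, or $\infty$ if there is none.

## 4 Reach of the extrapolation

In this section the data are i.i.d., $\alpha=n^{-A}$ for a fixed $A>0$, and $n\to\infty$. Split conformal prediction stops at $A=1$. Validity still refers to all laws satisfying (H), and the two models serve only to evaluate the bounds.

### 4.1 Gaussian regression

Let $X\sim N(0,I_p)$, with the coordinatewise order, and let $Y=\rho\,\theta^\top X+s\varepsilon$. Here $\theta$ is a unit vector with nonnegative entries, $\varepsilon$ is independent standard normal noise, $0<\rho<1$ and $s=\sqrt{1-\rho^2}$. Rank by $-\hat f$, where $\hat f$ is any fixed predictor such that $\hat f(x)-\rho\theta^\top x$ is bounded. For $u\in[0,1]$, put

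$$\kappa(u)=\min\Big\{\frac u{s^2},\ u+\frac\rho s\sqrt{1-u^2}\Big\},\qquad \psi(u)=2\int_0^u\kappa(w)\,dw,$$

$$A^*=\psi(1)=1+\frac{\rho\arcsin\rho}{\sqrt{1-\rho^2}}.$$

**Proposition 4.1.** *Fix $x$ and let $m=\lceil\log n\rceil$.*

*(a) If $A<A^*$, then $\hat U(x)/\sqrt{2\log n}\to\psi^{-1}(A)$ in probability. Every bound valid at $x$ satisfies $\mathbb P\{U(x)\le u\sqrt{2\log n}\}\to0$ for all $u<\psi^{-1}(A)$.*

*(b) If $A>A^*$, every bound valid at $x$ satisfies $\mathbb P\{U(x)<\infty\}\to0$.*

*The statements about $U(x)$ also hold for $U(X_{n+1})$ when $U$ is marginally valid.*

For $\rho=0.8$, $0.9$ and $0.95$, the exponent $A^*$ is about $2.24$, $3.31$ and $4.81$. Predictive accuracy thus translates into range of extrapolation. The true conditional quantile is asymptotic to $s\sqrt{2A\log n}$. For $\rho=0.9$ and $\alpha=n^{-2}$, the record bound exceeds it by about $6.5\%$ in the limit.

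### 4.2 Heavy-tailed responses

Let $X=\xi_0E_1$ and $Y=X+\xi E_2$, where $E_1,E_2$ are independent standard exponential variables and $\xi_0>\xi>0$. Then $e^Y$ is conditionally Pareto with shape $\xi$, and its marginal extreme value index is $\xi_0$. Rank by $\hat h(t\mid x')=-x'$. We now allow the test covariate itself to be rare.

**Proposition 4.2.** *Let $x_n\ge0$ satisfy $x_n/(\xi_0\log n)\to a\in[0,1)$. Put $A^*=(1-a)\xi_0/\xi$ and $m=\lceil\log^3n\rceil$. If $A<A^*$, then*

$$\mathbb E\,\big|\alpha^{-1}\bar F\{\hat U(x_n)\mid x_n\}-1\big|\to0 .$$

*If $A>A^*$, every bound valid at $x_n$ is infinite with probability tending to one.*

Below the threshold, the miscoverage given both the covariate and the calibration sample is asymptotic to $\alpha$, although no tail index is estimated.

## 5 Conclusion

Finite-sample guarantees at levels far below $1/n$ do not require a model for the tail. Under the hazard rate order, records give conditional coverage for any black box. With a correct ranking, they match every valid method at every distribution, up to the factors in Corollary 3.4.

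The approach has limits. The bound is infinite when there are too few records, as happens for uninformative covariates and for the largest covariate values. Theorem 3.3(a) shows that this is inherent in (H), so extreme value models remain necessary there. Like a tail model, (H) cannot be checked where there are no data. We have not studied the choice of $m$ in small samples. The exact logarithmic factor in Corollary 3.4 remains open, as does the optimal combination of (H) with a tail assumption.

## Appendix

We use Ville's inequality: a nonnegative supermartingale started at $1$ reaches $1/\alpha$ with probability at most $\alpha$. We also use the Chernoff bounds for a binomial variable $S$ with mean $\nu$:

$$\mathbb P\{S\le(1-\epsilon)\nu\}\le e^{-\epsilon^2\nu/2},\qquad \mathbb P(S\ge m)\le e^{-\epsilon^2m/2}\ \text{ if }\nu\le(1-\epsilon)m. \tag{A.1}$$

### A.1 Proof of Proposition 2.1

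(a) Partition $\mathcal X$ into $k=\lceil\sqrt{n/\alpha}\rceil$ sets $D_i$ of probability $1/k$. If no calibration covariate falls in $D_i$, shifting the responses on $D_i$ leaves $U$ unchanged. Letting $c\to\infty$ in (1) gives, under $P$,

$$\mathbb P\{X_{n+1}\in D_i,\ X_1,\dots,X_n\notin D_i,\ U(X_{n+1})<\infty\}\le\alpha .$$

The test covariate shares its cell with a calibration covariate with probability at most $n/k$. Summing over $i$ yields $\mathbb P\{U(X_{n+1})<\infty\}\le k\alpha+n/k\le2\sqrt{n\alpha}+\alpha$.

(b) The event that only the test response is shifted is independent of the unshifted data and has probability at least $1/\{e(n+1)\}$. Let $c\to\infty$ as before. ∎

### A.2 Proof of Theorem 3.1

Condition on the covariates and their labels. Give the test point the index $0$, and write $h_i$ and $\bar F_i$ for the hazard and survival function of $Y_i$, $i\in J\cup\{0\}$. These responses are almost surely distinct. Reveal them in increasing order, and let $T_k$ be the $k$-th value and $I_k$ its index, with $T_0=-\infty$.

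Given the first $k-1$ pairs, let $\mathcal A$ be the set of remaining indices. The remaining responses are independent, each conditioned to exceed $T_{k-1}$. Hence $(T_k,I_k)$ has conditional density

$$h_i(t)\prod_{l\in\mathcal A}\frac{\bar F_l(t)}{\bar F_l(T_{k-1})},\qquad t>T_{k-1},\ i\in\mathcal A .$$

Given also $T_k=t$, the index $I_k$ equals $i$ with probability $h_i(t)/\sum_{l\in\mathcal A}h_l(t)$.

Let $\mathcal S$ consist of the first $M=\min(m,|\mathcal A\setminus\{0\}|)$ members of $\mathcal A\setminus\{0\}$ in the ranking at level $T_k$. This set is determined by the past and $T_k$. Define

$$e_k=\begin{cases}0&\text{if }I_k=0,\\ 1+1/M&\text{if }0\in\mathcal A\text{ and }I_k\in\mathcal S,\\ 1&\text{otherwise.}\end{cases}$$

If $0\notin\mathcal A$ or $M=0$, then $e_k\le1$. In the remaining case, the mean of $e_k$ given the past and $T_k=t$ is

$$1+\frac{M^{-1}\sum_{i\in\mathcal S}h_i(t)-h_0(t)}{\sum_{l\in\mathcal A}h_l(t)}\le1,$$

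by (H). Thus $e_1\cdots e_k$ is a nonnegative supermartingale.

When $I_k=j\ne0$, we have $\mathcal A\setminus\{0\}=\mathcal R_j$. So $M=M_j$, and $j\in\mathcal S$ exactly when $j$ is an $m$-record. Just before $Y_0$ is revealed, the supermartingale therefore equals $1/\hat p(Y_0\mid x)$. Ville's inequality gives $\mathbb P\{\hat p(Y_0\mid x)\le\alpha\}\le\alpha$. Finally, $Y_0>\hat U(x)$ implies $\hat p(Y_0\mid x)\le\alpha$. ∎

### A.3 Proof of Lemma 3.2

Put $\mu_t(dx')=\mathbf 1\{x'\succeq x\}\bar F(t\mid x')P_X(dx')$, with total mass $|\mu_t|$. On $\{X\succeq x\}$, the law of $(X,Y)$ is $h(t\mid x')\,\mu_t(dx')\,dt$. Abbreviating $h(t\mid\cdot)$ and $V(\cdot,t)$ to $h$ and $V$, we have

$$\hat\Lambda_N(y)=\int_{-\infty}^y\hat\ell_N(t)\,dt,\qquad \hat\ell_N(t)=N\int_{\{V\le1/N\}}h\,d\mu_t .$$

Ties in the ranking have probability zero, so $\mu_t\{V\le v\}=\min(v,|\mu_t|)$ for $v\ge0$. For every $\lambda\ge0$, the inequality $h\le\lambda+(h-\lambda)_+$ then gives

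$$\hat\ell_N(t)\le\lambda+N\int(h-\lambda)_+\,d\mu_t. \tag{A.2}$$

Hence $\hat\ell_N\le\ell_N$.

Now let the ranking be correct. If $|\mu_t|\le1/N$, then (A.2) is an equality at $\lambda=0$. Otherwise, $\{V\le1/N\}$ has mass $1/N$, and the hazards on it are at least as large as those on its complement. Any $\lambda$ separating the two gives equality.

The expected number of $1$-records with response at most $y$ is

$$\int_{-\infty}^y\int n(1-V)^{n-1}h\,d\mu_t\,dt .$$

The weight $n(1-V)^{n-1}$ is at most $n$ and has $\mu_t$-integral at most $1$, so the argument for (A.2) bounds this by $\Lambda_n(y)$. The weight is at least $n/e$ on $\{V\le1/n\}$, which gives the lower bound. ∎

Taking $\lambda=h(t\mid x)$ and $\lambda=0$ in (4) gives two bounds for later use:

$$\ell_N(t)\le h(t\mid x),\qquad \int_y^\infty\ell_N(t)\,dt\le N\,\mathbb P(Y>y). \tag{A.3}$$

### A.4 Proofs of Theorem 3.3 and Corollary 3.4

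*Proof of Theorem 3.3(a).* The convex function minimized in (4) has right derivative $1-N\mu_t\{h>\lambda\}$. So $\lambda(t)=\inf\{\lambda\ge0:\mu_t\{h>\lambda\}\le1/N\}$ is a measurable minimizer, and

$$\Lambda_N(y)=\int_{-\infty}^y\lambda(t)\,dt+N\Delta,\qquad \Delta=\int_{-\infty}^y\int\{h-\lambda(t)\}_+\,d\mu_t\,dt .$$

Define a second law $\tilde P$, with the same covariate distribution, by

$$\tilde h(t\mid x')=\begin{cases}\min\{h(t\mid x'),\lambda(t)\}&\text{if }x'\succeq x\text{ and }t\le y,\\ h(t\mid x')&\text{otherwise.}\end{cases}$$

The hazard is unchanged above $y$, so the conditional laws are proper. To check (H), let $x'\preceq x''$. If the truncation applies at $x'$, it also applies at $x''$, by transitivity, and the order is preserved. If it does not, then $\tilde h(t\mid x'')\le h(t\mid x'')\le h(t\mid x')=\tilde h(t\mid x')$.

Since $\tilde h\le h$, the new conditional density is at least $\tilde h\bar F$. The old density $h\bar F$ exceeds it by at most $(h-\tilde h)\bar F$. The total variation distance between the two laws is therefore at most $\Delta$, and that between the two calibration samples is at most $n\Delta\le n\Lambda_N(y)/N$.

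Under $\tilde P$, every $x'\succeq x$ has conditional probability at least $\exp\{-\int_{-\infty}^y\lambda\}\ge e^{-\Lambda_N(y)}$ of a response above $y$. Validity under $\tilde P$ gives

$$\alpha\ge e^{-\Lambda_N(y)}\,\tilde{\mathbb P}\{U(x)\le y\}\ge e^{-\Lambda_N(y)}\big[\mathbb P\{U(x)\le y\}-n\Delta\big].$$

For a marginally valid bound, the same inequalities hold for the event $\{X_{n+1}\succeq x,\ U(X_{n+1})\le y\}$. ∎

*Proof of Theorem 3.3(b).* The function $\hat\Lambda_N$ is continuous and vanishes at $-\infty$. Choose $y'\le y$ with $\hat\Lambda_N(y')=(1+1/m)L/(1-\epsilon)^2$. The number $S$ of indices with $(X_j,Y_j)\in B_N$ and $Y_j\le y'$ is binomial with mean

$$\nu=\frac nN\hat\Lambda_N(y')=\frac{(m+1)L}{1-\epsilon}\in[m,4mL].$$

By (A.1), $S\ge(m+1)L$ except with probability $e^{-\epsilon^2m/2}$.

Given $(X_j,Y_j)=(x',t)\in B_N$, the number of members of $\mathcal R_j$ ranked ahead of $j$ is binomial with mean $(n-1)V(x',t)\le(1-\epsilon)m$. So $j$ fails to be an $m$-record with conditional probability at most $e^{-\epsilon^2m/2}$. By a union bound, all $S$ points are $m$-records except with probability $\nu e^{-\epsilon^2m/2}$.

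Outside an event of probability at most $5mLe^{-\epsilon^2m/2}$, there are thus at least $(m+1)L$ records with response at most $y$. Each contributes a factor of at most $m/(m+1)\le e^{-1/(m+1)}$ to (3). Hence $\hat p(t\mid x)\le\alpha$ for all $t>y$, that is, $\hat U(x)\le y$. ∎

*Proof of Corollary 3.4.* Put $N_0=4nL$. If $\Lambda_{N_0}(y)<L-\log4$, both terms in Theorem 3.3(a) are below $1/4$, contradicting the hypothesis. So $\Lambda_{N_0}(y)\ge L-\log4$.

Apply part (b) with sample size $n'\ge4Lmn$, with $\epsilon=1/(4L)$, and with $L'=L-\log12\ge1$ in place of $L$. Then $N\ge N_0$. For $C\ge2$ we have $1/m\le\epsilon\le1/14$, and hence

$$\frac{(1+1/m)L'}{(1-\epsilon)^2}\le(1+4\epsilon)L'\le L'+1\le L-\log4\le\Lambda_N(y)=\hat\Lambda_N(y).$$

The failure probability is at most $5mL\exp\{-m/(32L^2)\}\le10C(\delta/L)^{C/32-4}$. Since $L\ge3$, this is at most $\delta$ for a sufficiently large absolute constant $C$. ∎

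### A.5 Proof of Theorem 3.5

Fix $y$. Let $W_j$ be the set of levels $t\le y$ at which $j$ is watched. It is determined by $\mathcal F_{j-1}$. Put

$$a_j(t)=\int_{W_j\cap(-\infty,t]}h(u\mid X_j)\,du,\qquad K_j=\sum_{i\le j}\mathbf 1\{Y_i\in W_i\},\qquad \tau_j=mH(y\mid x)-\sum_{i\le j}a_i(Y_i).$$

By the definition of watching, every level $t$ satisfies

$$\sum_{i<j}\mathbf 1\{t\in W_i,\ Y_i\ge t\}+\mathbf 1\{t\in W_j\}\le m .$$

Multiply by $h(t\mid x)$, integrate over $t\le y$ and use (H). This gives $a_j(\infty)\le\tau_{j-1}$.

For $l\in\mathbb Z$ and $\tau\ge0$, let $g(l,\tau)=\mathbb P\{\mathrm{Poisson}(\tau)\ge l\}$, so that $\partial_\tau g(l,\tau)=g(l-1,\tau)-g(l,\tau)$. Given $\mathcal F_{j-1}$, the function $\phi(t)=\bar F(t\mid X_j)\,g\{l,\tau_{j-1}-a_j(t)\}$ is absolutely continuous, with

$$-\phi'(t)=h(t\mid X_j)\bar F(t\mid X_j)\;g\big\{l-\mathbf 1(t\in W_j),\ \tau_{j-1}-a_j(t)\big\}$$

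almost everywhere. Moreover, $\phi(-\infty)=g(l,\tau_{j-1})$ and $\phi(\infty)=0$. Integrating over $t$, with $l=k-K_{j-1}$, shows that $g(k-K_j,\tau_j)$ is a martingale. It is nonnegative and equals $1$ when $K_j\ge k$. Therefore

$$\mathbb P(\hat U^B\le y)=\mathbb P(K_n\ge k)\le g\{k,mH(y\mid x)\}.$$

Integrate this against the conditional law of $Y$ at $x$, under which $H(Y\mid x)$ is standard exponential:

$$\mathbb E\,\bar F(\hat U^B\mid x)\le\int_0^\infty g(k,mv)\,e^{-v}\,dv=\Big(\frac m{m+1}\Big)^k\le\alpha .$$

On $\{X_{n+1}\preceq x\}$, (H) gives $\mathbb P(Y_{n+1}>\hat U^B\mid\mathcal F_n)\le\bar F(\hat U^B\mid x)$. This proves the first claim.

For the second, let $B=B_N$. A point $(X_j,Y_j)=(x',t)\in B_N$ is counted unless at least $m$ other observations have $(X_i,t)\in B_N$ and $Y_i\ge t$. Each does so independently, with probability at most $1/N$. The proof of Theorem 3.3(b) now applies unchanged, since $k\le\lceil(m+1)L\rceil$. ∎

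### A.6 Proofs of Propositions 4.1 and 4.2

*Proof of Proposition 4.1.* Write $Z=\theta^\top X$ and $b=\sqrt{2\log N}$, and let $N\to\infty$. The standard normal hazard $r$ is increasing and satisfies $w\le r(w)\le w_++1$. We have $h(t\mid x')=s^{-1}r\{(t-\rho\theta^\top x')/s\}$, so (H) holds. For $0<u<1$, define

$$v_u=\big(\rho u-s\sqrt{1-u^2}\big)_+,\qquad Q(u,v)=v^2+\frac{(u-\rho v)^2}{s^2}=u^2+\frac{(\rho u-v)^2}{s^2}.$$

Then $\kappa(u)=(u-\rho v_u)/s^2$. We first show that $\hat\ell_N(bu)/b$ and $\ell_N(bu)/b$ both tend to $\kappa(u)$.

For the lower bound, take $v\in(v_u,\rho u)$, so that $Q(u,v)<1$. All points of the cube $D=x+bv\theta+[0,1]^p$ are at least $x$, and $\mu_{bu}(D)=N^{-Q(u,v)+o(1)}>1/N$ for large $N$. The set $\{V(\cdot,bu)\le1/N\}$ therefore has mass exactly $1/N$, and on it $\hat f\le\sup_D\hat f=\rho bv+O(1)$. Since $\hat f$ has bounded error, the hazard on this set is at least $b(u-\rho v)/s^2-O(1)$. Letting $v\downarrow v_u$ gives $\liminf\hat\ell_N(bu)/b\ge\kappa(u)$.

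For the upper bound, (A.3) gives $\ell_N(bu)\le bu/s^2+O(1)$, uniformly in $u\in[0,1]$. This suffices for $u\le s$, where $v_u=0$. For $s<u<1$, take $v\in(0,v_u)$, so that $Q(u,v)>1$. We can write $Z=\rho Y+s\varepsilon'$, with $\varepsilon'$ standard normal and independent of $Y$. Hence

$$\mathbb P(Z\le bv,\ Y>bu)\le\mathbb P(Y>bu)\,\mathbb P\{s\varepsilon'\le b(v-\rho u)\}\le N^{-Q(u,v)}.$$

Choose $\lambda=s^{-1}r\{b(u-\rho v)/s\}$ in (4). A reference has hazard above $\lambda$ only if $Z\le bv$, so

$$\ell_N(bu)\le\lambda+h(bu\mid x)N^{1-Q(u,v)}=b(u-\rho v)/s^2+O(1).$$

Letting $v\uparrow v_u$ and using $\hat\ell_N\le\ell_N$ proves both limits.

By (A.3), the levels $t\le0$ and $t\ge b$ contribute $O(1)$ to $\Lambda_N(\infty)$. Dominated convergence now gives, for $u\in[0,1]$,

$$\frac{\hat\Lambda_N(bu)}{\log N}\to\psi(u),\qquad \frac{\Lambda_N(bu)}{\log N}\to\psi(u),\qquad \frac{\Lambda_N(\infty)}{\log N}\to\psi(1). \tag{A.4}$$

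Direct integration gives $\psi(1)=1+\rho^2+(\rho/s)(\arcsin\rho-\rho s)$, which is the stated value of $A^*$.

If $\psi(u)>A$, fix $\epsilon\in(0,1/2]$ with $A/(1-\epsilon)^2<\psi(u)$. In Theorem 3.3(b), we have $\log N\sim\log n$ and eventually $N\le n$, and the error term tends to zero. Thus $\mathbb P\{\hat U(x)\le u\sqrt{2\log n}\}\to1$.

If $\psi(u)<A$, Theorem 3.3(a) with $N=n\log^2n$ gives $\mathbb P\{U(x)\le u\sqrt{2\log n}\}\to0$ for every bound valid at $x$, including $\hat U$. Letting $y\to\infty$ in that theorem and using the last limit in (A.4) proves (b).

For marginally valid bounds, the same conclusions hold on $\{X_{n+1}\succeq x\}$ for every fixed $x$. The probability of this event can be made arbitrarily close to one. ∎

*Proof of Proposition 4.2.* Here $h(t\mid x')=\xi^{-1}\mathbf 1\{t>x'\}$, so (H) holds and the ranking is correct. With $\pi(t)=\mathbb P(x_n\le X<t,\ Y>t)$, formula (4) becomes

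$$\ell_N(t)=\xi^{-1}\min\{1,N\pi(t)\}.$$

For $t>x_n$, restricting to $X\ge t-1$ gives $\pi(t)\ge c\min(1,t-x_n)e^{-t/\xi_0}$, where $c=e^{-1/\xi}/\xi_0$.

Let $A<A^*$ and fix $\eta>0$. Put $y=x_n+\xi(L+\eta)$, $\epsilon=(\log n)^{-5/4}$ and $N=n/\{(1-\epsilon)m\}$. Since $y/(\xi_0\log n)\to a+A\xi/\xi_0<1$, we have $d_n=e^{y/\xi_0}/(cN)\to0$. For large $n$, it follows that $\ell_N=1/\xi$ on $[x_n+d_n,y]$, and so $\Lambda_N(y)\ge L+\eta-o(1)$.

The threshold in Theorem 3.3(b) is $L+o(1)$, and its error term is at most $5mL\exp(-\sqrt{\log n}/2)\to0$. Thus $R=\alpha^{-1}\bar F\{\hat U(x_n)\mid x_n\}$ is at least $e^{-\eta}$ with probability tending to one. As $\eta$ is arbitrary, $\mathbb E(1-R)_+\to0$. Theorem 3.1 gives $\mathbb ER\le1$, so $\mathbb E|R-1|\le2\,\mathbb E(1-R)_+\to0$.

Finally, let $A>A^*$ and $N=n\log^2n$. Since $\mathbb P(Y>t)=O(e^{-t/\xi_0})$, applying the two bounds in (A.3) below and above $\xi_0\log N$ gives

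$$\Lambda_N(\infty)\le(\xi_0\log N-x_n)/\xi+O(1)=\{A^*+o(1)\}\log n .$$

Theorem 3.3(a) with $y\to\infty$ completes the proof. ∎
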